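\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\IB}{\mathbb B}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Csm}{\mathcal C_3^{\rm sm}}
\newcommand{\sR}{\mathsf R}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
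\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cubic threefolds and automorphisms of order three]{Cubic threefolds and order three automorphisms of hyperk\"ahler manifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq2$ we determine the moduli space of manifolds of $K3^{[n]}$-type with a non-symplectic automorphism of order three whose invariant lattice has rank one. Each component is isomorphic to the moduli space of smooth cubic threefolds if $3\nmid n-1$, and to the complement of an explicit hypersurface in it otherwise. We then determine the connected components of the fixed locus and their dimensions. There are $\lfloor (n+8)/6\rfloor$ of them. Exactly one is Lagrangian, and its Albanese variety is the intermediate Jacobian of the cubic.
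\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\IP^4$ be a smooth cubic threefold and let $Y$ be the triple cover of $\IP^4$ branched along $C$. Using the periods of the cubic fourfold $Y$, Allcock--Carlson--Toledo~\cite{ACT} and Looijenga--Swierstra~\cite{LS} embedded the moduli space $\Csm$ of smooth cubic threefolds in a $10$-dimensional ball quotient. This paper studies the manifolds of $K3^{[n]}$-type which have the same periods.

Put $\xi=e^{2\pi i/3}$. For $n\geq2$, let $\cN_n$ be the moduli space of pairs $(X,\sigma)$, where $X$ is of $K3^{[n]}$-type, $\sigma$ is an automorphism of order three multiplying the symplectic form by $\xi$, and $H^2(X,\IZ)^\sigma$ has rank one. Boissi\`ere--Camere--Sarti~\cite[Theorem~1.1]{BCS} proved that the Fano variety of lines of $Y$ gives an isomorphism $\Csm\cong\cN_2$. The fixed locus of $\sigma$ is then the Fano surface of $C$. The degenerations of these fourfolds were studied further in \cite{BHS,LB}.

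In higher dimension, period maps for such pairs were constructed in \cite{BCSball}. Camere--Cattaneo~\cite{CC} found the possible invariant lattices, proved existence by the Torelli theorem, and gave a geometric example for $n=4$. Brandhorst--Cattaneo~\cite{BC} classified the pairs up to deformation, so the enumeration of components in our first result is essentially theirs. We identify each component and all of its members. The proof is in Section~\ref{s_iso}.

\begin{theorem}\label{th1}
The connected components $\cN_{n,r}$ of $\cN_n$ are indexed by the solutions $r\in\IZ/(n-1)\IZ$ of $r^2+r+1=0$, up to exchanging $r$ and $r^2$.
\begin{enumerate}
\item If $3\nmid n-1$, then $\cN_{n,r}\cong\Csm$.
\item If $3\mid n-1$, then $\cN_{n,r}\cong\Csm\setminus D_n$. Here $D_n$ is the nonempty hypersurface of cubics $C$ such that $Y$ is special of some discriminant $d\equiv2\pmod 6$ with $8\leq d\leq(2n+16)/3$. The varieties $\cN_{n,r}$ and $\Csm$ are not isomorphic.
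\item In both cases, the manifold corresponding to $C$ is a moduli space of stable objects in the Kuznetsov component $\Ku(Y)$, and $\sigma$ is induced by a covering transformation.
\end{enumerate}
\end{theorem}

Thus $\cN_n$ is nonempty exactly when $n-1$ or $(n-1)/3$ is a product of primes congruent to $1$ modulo $3$. The case $n=2$ is the theorem of \cite{BCS}.

Most of the paper concerns the fixed locus. For involutions with invariant lattice $\langle2\rangle$, Flapan--Macr\`i--O'Grady--Sacc\`a~\cite{FMOS} showed that it has one or two components. In order three the number of components is unbounded.

\begin{theorem}\label{th2}
Let $(X,\sigma)\in\cN_{n,r}$ correspond to the cubic $C$. The connected components of $X^\sigma$ are in bijection with the triples of nonnegative integers $(m_0,m_1,m_2)$, up to cyclic permutation, such that
\[
m_0+m_1+m_2=n-1,\qquad m_1\equiv rm_0,\quad m_2\equiv rm_1\pmod{n-1}.
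\]
There are $\lfloor(n+8)/6\rfloor$ of them, and the one attached to a triple has dimension
\[
n-\frac{m_0m_1+m_1m_2+m_2m_0}{n-1}.
\]
The only Lagrangian component is the one attached to $(n-1,0,0)$. It is isomorphic to a moduli space of stable objects in $\Ku(C)$.
\end{theorem}

This gives a geometric inverse to the construction of Theorem~\ref{th1}.

\begin{corollary}\label{cor3}
The Albanese variety of the Lagrangian component of $X^\sigma$ is the intermediate Jacobian $J(C)$, and the invariant ample class of $X$ induces on it a rational multiple of the principal polarization. In particular this polarized component determines $C$.
\end{corollary}

Following Beckmann--Oberdieck~\cite{BO}, we regard fixed points as equivariant objects. In Section~\ref{s_equiv} we use a decomposition of Kuznetsov--Perry~\cite{KP} to show that their classes are lattice points of an equilateral triangle. In Section~\ref{s_fixed} we show that each lattice point gives exactly one component. Existence adapts the induction of Li--Lin--Pertusi--Zhao~\cite{LLPZ}, who also constructed Lagrangian subvarieties from hyperplane sections of very general cubic fourfolds. Connectedness follows from an argument of Mukai and Kaledin--Lehn--Sorger~\cite{KLS}, except at the centre of the triangle. There that argument is inconclusive, and we complete it with Abel--Jacobi maps.

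\section{Stable objects on cyclic cubic fourfolds}\label{s_prelim}

All varieties are complex. Let $\cE=\IZ[\xi]$, $\theta=\xi-\xi^2$, $\zeta=e^{\pi i/3}$ and $N(z)=z\bar z$. The root lattice $A_2$ is $\cE$ with the form $z^2=2N(z)$. Its dual is $\theta^{-1}\cE$, and $\Orth(A_2)$ is generated by the units and by conjugation.

\subsection{Kuznetsov components and periods}

Write $Y=\{f(x_0,\dots,x_4)+x_5^3=0\}$, and let $G\cong\IZ/3\IZ$ be the covering group. The Kuznetsov components are
\[
\Ku(Y)=\langle\cO,\cO(1),\cO(2)\rangle^\perp\subset D^b(Y),\qquad
\Ku(C)=\langle\cO,\cO(1)\rangle^\perp\subset D^b(C).
\]
Let $\mathsf L$ be the left mutation through $\cO$. The formula $E\mapsto\mathsf L(E(1))$ defines autoequivalences $\sR_Y$ and $\sR_C$, whose cubes are isomorphic to $[2]$. The Serre functors of $\Ku(Y)$ and $\Ku(C)$ are $[2]$ and $\sR_C[1]$ respectively \cite{Kuz}.

The Mukai lattice $\Lambda$ of $\Ku(Y)$ is even unimodular of signature $(4,20)$ and has a Hodge structure of K3 type. It contains a $G$-fixed copy of $A_2$ consisting of Hodge classes, and $S=A_2^\perp$ is the primitive cohomology of $Y$ with the opposite form \cite{AT}. Let $\rho\in\Orth(\Lambda)$ be the action of the generator of $G$ which multiplies $H^{3,1}(Y)$ by $\xi$. Then $\Lambda^\rho=A_2$. Let $\Gamma$ be the centralizer of $\rho$ in $\Orth(S)$, let $S_\xi\subset S\otimes\IC$ be the $\xi$-eigenspace, and put
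\[
\IB=\{\omega\in\IP(S_\xi)\mid(\omega,\bar\omega)>0\},\qquad
\cH=\bigcup_{\delta\in S,\ \delta^2=-2}\delta^\perp .
\]
By \cite[Theorems 1.9 and 6.1]{ACT} (see also \cite[Section~3]{BCS}), the period of $Y$ gives an isomorphism
\begin{equation}\label{eq_ACT}
\Csm\cong(\IB\setminus\cH)/\Gamma .
\end{equation}

The elements $s\in S^*\setminus S$ satisfy $-3s^2\equiv2\pmod6$. For $d\equiv2\pmod 6$, the fourfold $Y$ is special of discriminant $d$ if and only if its period is orthogonal to such an $s$, primitive in $S^*$, with $s^2=-d/3$. The value $d=2$ does not occur for smooth fourfolds, and $d=8$ means that $Y$ contains a plane \cite{Has}.

\subsection{Moduli spaces}\label{ss_moduli}

Bayer--Lahoz--Macr\`i--Stellari~\cite[Theorem~1.2 and Section~9]{BLMS} construct a stability condition $\fs$ on $\Ku(Y)$ from a line lying in no plane of $Y$. We use a general line of $C$, so that $\fs$ is $G$-invariant. Its central charge is the orthogonal projection to $A_2\otimes\IR$, followed by an $\IR$-linear isomorphism with $\IC$.

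We use the following results of \cite[Sections 21 and 29]{BLMNPS}. Semistability is open in families. A family of semistable objects over a punctured curve extends after a finite base change. Let $v\in A_2$ be primitive with $N(v)=n-1$, and assume that all semistable objects of class $v$ are stable. Then their moduli space $M_Y(v)$ is a projective manifold of $K3^{[n]}$-type, and there is a natural Hodge isometry
\begin{equation}\label{eq_Mukai}
H^2(M_Y(v),\IZ)\cong v^\perp\subset\Lambda .
\end{equation}
The nef class defined by $\fs$ spans $v^\perp\cap(A_2\otimes\IR)$. The isometry \eqref{eq_Mukai} is a deformation of the Mukai isometry of a moduli space on a K3 surface.

The numerical Grothendieck group of $\Ku(C)$ has rank two. Its Euler form $\chi_C$ is unimodular, and $-\chi_C(a,a)$ is the form $x^2+xy+y^2$ \cite{BMMS}. Up to the action of $\widetilde{\rm GL}{}_2^+(\IR)$, there is a unique Serre-invariant stability condition on $\Ku(C)$ \cite[Theorems 1.1 and 1.2]{FP}. Let $M_C(a)$ be its moduli space of semistable objects of class $a\neq0$.

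\begin{theorem}[\cite{LLPZ}]\label{th_LLPZ}
The space $M_C(a)$ is nonempty and irreducible. If $a$ is primitive, it is smooth and projective, and the Abel--Jacobi map $M_C(a)\to J(C)$ is its Albanese map.
\end{theorem}

\begin{proof}
Except for the last assertion, this is \cite[Theorems 1.1 and 1.4]{LLPZ} and the comment following the latter. For primitive $a$ the dimension $1-\chi_C(a,a)$ is $2$, $4$ or at least $8$. In the last case the Abel--Jacobi map is surjective with connected Fano general fibre \cite[Theorem~1.4]{LLPZ}. In dimension $2$ the space is the Fano surface, parametrizing the ideal sheaves $I_\ell$ of lines up to a power of the Serre functor \cite[Theorem~1.3]{FP}, and we apply \cite{CG}. In dimension $4$ it is the blow-up of the theta divisor at its singular point, with exceptional divisor $C$ \cite{BBF}, and we apply the Lefschetz theorem.
\end{proof}

\section{Period maps and isomorphisms of moduli spaces}\label{s_iso}

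\subsection{The Torelli theorem}

A manifold $X$ of $K3^{[n]}$-type carries a canonical $\Orth(\Lambda)$-orbit of isometries $H^2(X,\IZ)\cong v^\perp\subset\Lambda$, where $v$ is primitive and $v^2=2n-2$. This orbit is preserved by parallel transport, and for moduli spaces on K3 surfaces it contains the Mukai isometry \cite[Section~9]{Mar}, \cite{BM}. Hence it contains \eqref{eq_Mukai} when $X=M_Y(v)$.

Consider triples $(\omega,\pm v,h)$, where $h\in v^\perp$ is primitive with $h^2>0$, and $\omega$ is a period orthogonal to $v$ and $h$. Call such a triple \emph{admissible} if there is no nonzero $a\in\Lambda$ with
\begin{equation}\label{eq_wall}
(a,\omega)=(a,h)=0,\qquad a^2\geq-2,\qquad|(a,v)|\leq n-1 .
\end{equation}
The next statement combines the global Torelli theorem and the surjectivity of the period map \cite[Theorems 1.3, 5.16 and 9.8]{Mar} with the description of the ample cone \cite[Theorem~1]{BHT}, \cite[Theorem~12.1]{BM}. See \cite{DM} for its use in computing images of period maps.

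\begin{theorem}\label{th_Torelli}
A primitive big and nef class $h$ on $X$ is ample if and only if its triple is admissible. Every admissible triple comes from a polarized manifold of $K3^{[n]}$-type. The isomorphisms between two polarized manifolds correspond bijectively to the restrictions to $v^\perp$ of the elements of $\Orth(\Lambda)$ carrying one triple to the other.
\end{theorem}

\subsection{Proof of Theorem \ref{th1}}

Let $(X,\sigma)\in\cN_n$. Averaging a K\"ahler class shows that the invariant lattice has an ample generator $h$. The isometry $\sigma^*$ extends to $\Lambda$, and the fourth power of an extension is an extension $\rho'$ of order three fixing $v$. Its invariant lattice has rank two and contains $v$ and $h$, so it is positive definite. It is even and $3$-elementary, and an even binary form has determinant $0$ or $3$ modulo $4$. Hence it has determinant $3$ and is isometric to $A_2$.

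An isometry of order three of a unimodular lattice, with indefinite coinvariant lattice, is determined up to conjugacy by its invariant lattice \cite[Theorem~1.2]{BC}. We may therefore assume that $\rho'=\rho$. By Theorem~\ref{th_Torelli}, $\cN_n$ is the set of admissible triples with $\omega\in\IB$ and $v,h\in A_2$, modulo the centralizer of $\rho$. This identification respects complex structures, because the local Torelli theorem identifies the deformation space of $(X,\sigma)$ with an open subset of $\IB$.

The centralizer consists of the pairs in $\Orth(A_2)\times\Gamma$ acting by the same sign on the discriminant groups $\IZ/3\IZ$. The element $-1\in\Gamma$ changes this sign and acts trivially on $\IB$, and $v$ determines $h$ up to sign. It follows that
\[
\cN_n=\coprod_v\IB_v/\Gamma ,
\]
where $v$ runs over the primitive elements of $\cE$ of norm $n-1$ modulo $\Orth(A_2)$, and $\IB_v\subset\IB$ is the set of admissible periods. Let $r$ be the image of $\xi$ in $\cE/\bar v\cE=\IZ/(n-1)\IZ$. Since $\cE$ is a principal ideal domain, $v\mapsto r$ identifies these elements, up to units, with the roots of $r^2+r+1$. Conjugation exchanges $r$ and $r^2$.

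We now compute $\IB_v$. A solution of \eqref{eq_wall} has the form $a=tv+s$ with $t\theta v\in\cE$, $|t|\leq1/2$, and $s\in S^*$ orthogonal to $\omega$. If $t=0$, then $s$ lies in the negative definite lattice $S\cap\omega^\perp$, so $s^2=-2$. These solutions exclude exactly $\cH$.

If $3\nmid n-1$, then $\theta v$ is primitive, so $t=0$. Thus $\IB_v=\IB\setminus\cH$, and \eqref{eq_ACT} proves (1).

If $3\mid n-1$, then $\theta v$ is three times a primitive vector, so $t\in\{0,\pm1/3\}$. The classes $\pm v/3$ are the two nonzero elements of $A_2^*/A_2$. Hence the vectors $s$ which occur with $t=\pm1/3$ are those of $S^*\setminus S$. The inequality $a^2\geq-2$ reads $-3s^2\leq(2n+16)/3$, and it suffices to consider primitive $s$. Therefore $\IB_v/\Gamma\cong\Csm\setminus D_n$. The algebraic set $D_n$ is the image of a locally finite union of hyperplanes of $\IB$. It contains the Fermat cubic, whose fourfold contains planes.

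Every invertible regular function on $\Csm$ is constant, since the discriminant hypersurface in $|\cO_{\IP^4}(3)|$ is irreducible. On $\Csm\setminus D_n$, a quotient of suitable powers of the discriminant and of an ${\rm SL}_5$-invariant equation of $D_n$ is a nonconstant invertible function. This proves (2).

Finally, suppose that the period of $Y$ lies in $\IB_v$. A strictly semistable object of class $v$ would have a stable factor of class $a=tv+s$ with $0<t\leq1/2$ and $a^2\geq-2$, contradicting admissibility. So Section~\ref{ss_moduli} applies to $M_Y(v)$. One of $\pm h$ is nef on it, hence ample. By Theorem~\ref{th_Torelli}, $M_Y(v)\cong X$. The group $G$ acts on $M_Y(v)$, and \eqref{eq_Mukai} is equivariant, so $G$ acts as $\langle\sigma\rangle$. This proves (3).\qed

\section{The equivariant Kuznetsov component}\label{s_equiv}

In this section $C$ is any smooth cubic threefold. Let $\cD$ be the category of $G$-equivariant objects of $\Ku(Y)$. Its Ext groups and Euler form carry the subscript $G$.

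\subsection{Restriction to the branch locus}

Let $j\colon C\to Y$ be the inclusion. Linearize $\cO_Y(1)$ so that $x_5$ is invariant. Then $j^*\cO_Y(1)=\cO_C(1)\kappa$ for a nontrivial character $\kappa$ of $G$; we omit tensor signs for characters. For $E\in\cD$ write
\[
j^*E=\bigoplus_{k\in\IZ/3\IZ}Q_k(E)\kappa^k,\qquad Q_k(E)\in\Ku(C).
\]
Since $j^!=j^*(-\otimes\cO_Y(1))[-1]$, the functor
\[
\Phi_k\colon\Ku(C)\to\cD,\qquad\Phi_k(F)=\mathsf L(j_*F\otimes\cO_Y(1))\kappa^k[-1]
\]
is left adjoint to $Q_k$. From $j^*j_*F=F\oplus F(-1)\kappa^{-1}[1]$ we get
\begin{equation}\label{eq_QPhi}
Q_k\Phi_k={\rm id},\qquad Q_{k+1}\Phi_k=\sR_C[-1],\qquad Q_{k+2}\Phi_k=0 .
\end{equation}
Multiplication by $x_5$ gives an exact triangle
\begin{equation}\label{eq_x5}
\bigoplus_k\Phi_kQ_kE\longrightarrow E\longrightarrow\sR_YE .
\end{equation}
By \cite[Theorem~1.1]{KP}, the $\Phi_k$ are fully faithful and any two of their images $\cA_k$ generate $\cD$. It follows that $\cA_k=\ker Q_{k+2}$. Indeed, if $Q_{k+2}E=0$, the cone of $\Phi_kQ_kE\to E$ is right orthogonal to $\cA_k$ and $\cA_{k+2}$. For any $E$ we thus have a triangle
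\begin{equation}\label{eq_sod}
\Phi_kQ_kE\longrightarrow E\longrightarrow E',\qquad E'\in\cA_{k+1}.
\end{equation}

The Mukai vector $v(E)$ of $E\in\cD$ lies in $\Lambda^\rho=A_2$. By \eqref{eq_QPhi} and Serre duality, $v(\Phi_kF)^2=-2\chi_C(F,F)$. So $\Phi_k$ identifies the numerical Grothendieck group of $\Ku(C)$ with $A_2$. By \eqref{eq_x5} applied to $\Phi_0F$, the functors $\sR_Y$ and $\sR_C$ act on it in the same way. This action is a rotation of order three: if it were trivial, Serre duality would give $\chi_C(a,a)=-\chi_C(a,a)$.

Using $\widetilde{\rm GL}{}_2^+(\IR)$, we normalize $\fs$ so that its central charge maps $A_2$ isometrically onto $\cE\subset\IC$, and we identify $A_2$ with $\cE$ in this way. This changes $r$ at most into $r^2$, which only reverses the triples of Theorem~\ref{th2}.

The isomorphism between the Serre functor of $\Ku(Y)$ and $[2]$ is unique up to a scalar, so $G$ acts on it by a character. Computing with $\Phi_0(I_\ell)$ by \eqref{eq_QPhi}, we find that
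\begin{equation}\label{eq_Ext2}
\Ext^2(E,E)\cong\kappa\qquad\text{whenever }E\in\cD\text{ and }\Hom(E,E)=\IC .
\end{equation}

\subsection{Stability}

Harder--Narasimhan (HN) filtrations for a $G$-invariant stability condition are equivariant. So $\fs$ induces a stability condition on $\cD$, whose semistable objects are those which are semistable in $\Ku(Y)$; see \cite{MMS}. Stability of an equivariant object will mean stability in $\cD$. We write $\phi$ for the phase and $\phi^\pm$ for the extreme HN phases. The next proof is modelled on the uniqueness argument of \cite{FP}.

\begin{lemma}\label{lem_rot}
If $E\in\cD$ is semistable of phase $\phi$, then $\sR_YE$ is semistable of phase $\phi+2/3$.
\end{lemma}

\begin{proof}
In this proof Ext groups are taken in $\Ku(Y)$. Let $\fs_i$ be the pullback of $\fs$ by $\sR_Y^i$, with phase $\phi_i(E)=\phi(\sR_Y^iE)$. Let $U$ be the class of nonzero objects of $\cD$ which are semistable for all $\fs_i$. It is preserved by $\sR_Y$, and $\delta=\phi_1-\phi_0$ is constant modulo $2$ on it.

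We claim that $\delta(E)=\delta(F)$ for $E,F\in U$. By Serre duality, $\Ext^k(E,F)\neq0$ implies $\phi_i(F)+k-\phi_i(E)\in[0,2]$ for $i=0,1$. If $v(E)$ and $v(F)$ are neither orthogonal nor proportional, such a $k$ exists and these two numbers are not integers, so they are equal. If the classes are proportional, we may assume $\phi_0(E)=\phi_0(F)$. Then $\chi(E,F)<0$, so $k=1$ works and $|\delta(E)-\delta(F)|\leq1$. If they are orthogonal, compare both objects with $\sR_YE$. This proves the claim, and $\sR_Y^3=[2]$ gives $\delta=2/3$ on $U$.

Suppose that some $E\in\cD$ is semistable for $\fs_i$ but not for $\fs_l$, and choose it with $\ext^1(E,E)$ minimal. Its HN factors $E_m$ for $\fs_l$ are equivariant, so $\ext^1(E_m,E_m)\geq v(E_m)^2+2>0$. Mukai's lemma \cite[Appendix~A]{BLMS} gives $\sum_m\ext^1(E_m,E_m)\leq\ext^1(E,E)$. By minimality all $E_m$ lie in $U$. As $\delta$ is constant, they are also the HN factors of $E$ for $\fs_i$, a contradiction.
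\end{proof}

Together with \eqref{eq_x5}, this shows that for $0\neq E\in\cD$
\begin{equation}\label{eq_window}
\text{the HN phases of }\Phi_kQ_kE\text{ lie in }[\phi^-(E)-\tfrac13,\ \phi^+(E)].
\end{equation}

\begin{proposition}\label{prop_restrict}
The HN factors and the stable factors of an object of $\cA_k$ lie in $\cA_k$. An object $F\in\Ku(C)$ is (semi)stable if and only if $\Phi_kF$ is.
\end{proposition}

\begin{proof}
Let $E_1\to E\to E_2$ be a triangle with $E\in\cA_k$ and $\phi^-(E_1)\geq\phi^+(E_2)$. Then $Q_{k+2}E_2\cong Q_{k+2}E_1[1]$. By \eqref{eq_window}, the image of this object under $\Phi_{k+2}$ has phases at most $\phi^+(E_2)$ and at least $\phi^-(E_1)+2/3$. So it vanishes, and $E_1,E_2\in\cA_k$. Hence the stability condition restricts to $\cA_k\cong\Ku(C)$.

For $E=\Phi_kF$, the first map of \eqref{eq_x5} is the counit, so it is an isomorphism on the summand $\Phi_kQ_kE$. Thus $\sR_Y\Phi_kF\cong\Phi_{k+1}\sR_CF$. By Lemma~\ref{lem_rot} the restricted stability condition is Serre-invariant, so it is the one of Section~\ref{ss_moduli}.
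\end{proof}

\subsection{The triangle of classes}

For $E\in\cD$ let $q_k\in\cE$ be the class of $Q_kE$, and define $\tau(E)$ by
\[
(1-\xi^2)\tau(E)=q_0+\xi q_1+\xi^2q_2 .
\]
We call $(v,\tau)$ the class of $E$. If $F\in\Ku(C)$ has class $a$, then $\Phi_kF$ has class $(a,\xi^ka)$. By \eqref{eq_sod}, we always have $\tau\in v+\theta\cE$, the $q_k$ are linear in $(v,\tau)$, and $\chi_G$ is bilinear in the classes. Also $\tau(E\kappa)=\xi\tau(E)$.

If $v\neq0$, write $\tau=(t_0+t_1\xi+t_2\xi^2)v$ with $t_k\in\IR$ and $t_0+t_1+t_2=1$. Then $(v,\tau)=\sum t_k(v,\xi^kv)$. So \eqref{eq_QPhi} and Serre duality give
\begin{gather}
q_k=(t_k+t_{k-1}\bar\zeta)\,v,\label{eq_q}\\
\chi_G(E',E)=\Big(\sum_kt'_kt_k\Big)\chi_C(v',v)+\Big(\sum_kt'_{k+1}t_k\Big)\chi_C(v,v').\label{eq_chi}
\end{gather}
The Serre functor of $\Ku(C)$ acts by $-\xi=\bar\zeta$. The equalities $\chi_C(a,\bar\zeta a)=\chi_C(a,a)=-N(a)$ determine $\chi_C$:
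\begin{equation}\label{eq_chiC}
\chi_C(a,b)=-\tfrac2{\sqrt3}\,|a|\,|b|\cos\big(\arg(b/a)+\tfrac\pi6\big).
\end{equation}
Let $T(v)$ be the closed triangle with vertices $v,\xi v,\xi^2v$, and put
\[
I(v)=T(v)\cap(v+\theta\cE).
\]

\begin{proposition}\label{prop_triangle}
If $E\in\cD$ is semistable of class $(v,\tau)$, then $\tau\in I(v)$. If $\tau=\xi^kv$, then $E\in\cA_k$.
\end{proposition}

\begin{proof}
By \eqref{eq_window}, $q_k$ lies in the cone spanned by $v$ and $\bar\zeta v$, and it vanishes only if $Q_kE=0$. By \eqref{eq_q}, all $t_k$ are nonnegative, and $t_k=1$ forces $Q_{k+2}E=0$.
\end{proof}

\begin{lemma}\label{lem_ext}
Let $F,F'\in\cD$ be semistable with Mukai vectors $f,f'$, and assume $0<\phi(F')-\phi(F)\leq1/3$. Then $\Ext^i_G(F',F)=0$ for $i\neq1,2$. If the phase difference is less than $1/3$, then one of the following holds:
\begin{enumerate}
\item $\chi_G(F',F)<0$;
\item $\tau(F)=\xi^lf$ and $\tau(F')=\xi^{l+2}f'$ for some $l$, and $\Ext^*_G(F',F)=0$.
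\end{enumerate}
\end{lemma}

\begin{proof}
The vanishing follows from the phases and Serre duality. If the difference is less than $1/3$, then $\chi_C(f,f')$ and $\chi_C(f',f)$ are negative by \eqref{eq_chiC}. By \eqref{eq_chi}, (1) holds unless $t'_kt_l=0$ for all $k\neq l+2$. In that case $t_l=t'_{l+2}=1$ for some $l$, so $F\in\cA_l$ and $F'\in\cA_{l+2}$. Now use $Q_{l+2}F=0$.
\end{proof}

\section{The fixed locus}\label{s_fixed}

\subsection{Existence of stable objects}

\begin{lemma}\label{lem_Mink}
Let $x,y$ be a basis of $\cE$ making an angle at most $\pi/3$. Then $I(2x+y)\subset I(x)+I(x+y)$.
\end{lemma}

\begin{proof}
Put $\eta=\xi^2$ if the basis is positively oriented, and $\eta=\xi$ otherwise. Comparing normal fans shows that, for $c>0$,
\begin{equation}\label{eq_hex}
cT(x)+T(y)\text{ is a hexagon with vertices }\xi^k(cx+y),\ \xi^k(cx+\eta y).
\end{equation}
Call the last three vertices \emph{outer}; they are not in $T(cx+y)$. The hexagon $H=T(x)+T(y)$ is the union of $T(x+y)$ and three triangles. Up to units, each of these has sides $\theta x$ and $\theta y$, which form a basis of $\theta\cE$. So $H\cap(x+y+\theta\cE)$ consists of $I(x+y)$ and the outer vertices.

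If $P,P'$ are lattice polygons and the normal fan of $P$ refines that of $P'$, every lattice point of $P+P'$ is a sum of lattice points of $P$ and $P'$ \cite[Theorem~1.1]{HNPS}. Hence any $\tau\in I(2x+y)$ can be written $\tau=w+z$ with $w\in H\cap(x+y+\theta\cE)$ and $z\in I(x)$. We are done unless $w$ is outer, say $w=x+\eta y$. Then $\tau=x+(z+\eta y)$, and we are done unless $z+\eta y\in H$ is outer too. A vertex of a Minkowski sum decomposes uniquely, so this would force $z=x$. But then $\tau=2x+\eta y\notin T(2x+y)$.
\end{proof}

\begin{proposition}\label{prop_exist}
For every primitive $v\in\cE$ and every $\tau\in I(v)$, there is a stable object of $\cD$ of class $(v,\tau)$.
\end{proposition}

\begin{proof}
Semistable objects of $\cD$ with primitive Mukai vector are stable. The vertices of $T(v)$ are covered by Theorem~\ref{th_LLPZ} and Proposition~\ref{prop_restrict}. This settles $N(v)=1$, and we argue by induction on $N(v)$.

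If $N(v)>1$, then $v$ is interior to the cone spanned by two units $u$ and $\zeta u$. The Euclidean algorithm gives a positively oriented basis $f,f'$ in this cone with $v=f+f'$. Both vectors have smaller norm than $v$. Let $F,F'$ be stable with Mukai vectors $f,f'$ and $0<\phi(F')-\phi(F)\leq1/3$. As in \cite[Section~2]{LLPZ}, every nonsplit extension $F\to E\to F'$ is stable. Indeed, the HN polygon of $E$ lies in the triangle $(0,f',v)$, whose only lattice points are its vertices. A destabilizing HN factor would have Mukai vector $f'$ and would map isomorphically to $F'$.

Assume $N(v)>3$. Then the angle between $f$ and $f'$ is less than $\pi/3$, and $\{f,f'\}=\{x,x+y\}$ for a basis $x,y$ in the cone. By Lemma~\ref{lem_Mink} and induction, we can choose $F,F'$ with $\tau(F)+\tau(F')=\tau$. In case (2) of Lemma~\ref{lem_ext}, $\tau$ would be an outer vertex of $T(f)+T(f')$ by \eqref{eq_hex}, so it would not lie in $T(v)$. Hence $\chi_G(F',F)<0$, and a nonsplit extension exists.

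There remains the case $N(v)=3$, $\tau=0$. Up to a power of the Serre functor of $\Ku(C)$, we may take $u$ to be the class of $I_\ell$. Choose distinct incident lines $\ell,\ell'\subset C$, and put $F=\Phi_0(I_\ell)$ and $F'=\Phi_1(\sR_C^{-1}I_{\ell'}[1])$. Their classes are $(u,u)$ and $(\zeta u,-u)$. By \eqref{eq_QPhi} and $\sR_C^3=[2]$,
\[
\Ext^1_G(F',F)=\Ext^1(\sR_CI_{\ell'},I_\ell)=\Ext^1(I_{\ell'}(1),I_\ell)=\Ext^1(\cO_{\ell'}(1),\cO_\ell).
\]
The last equality holds because $\RHom(\cO_C(1),I_\ell)$ and $\RHom(\cO_{\ell'}(1),\cO_C)$ vanish. The sheaf $\cO_{\ell\cup\ell'}(1)$ gives a nonzero element of this group.
\end{proof}

\subsection{Abel--Jacobi maps}

This subsection is needed only for $\tau=0$, which occurs when $3\mid n-1$. For $E\in\cD$, let $\AJ(E)$ be the triple of classes $2\ch_2(Q_kE)$ in the Deligne cohomology of $C$. It is additive in triangles. In a connected family it defines a morphism to a torsor under $J(C)^3$. The sum of its three components is then constant, since it is restricted from $Y$ and $H^3(Y,\IZ)=0$.

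Two semistable objects of $\cD$ are in the same \emph{deformation class} if they are joined by a chain of families of semistable objects over connected curves. We will use that semistable limits exist in $\cD$, after a finite base change. To see this, extend the underlying family in $\Ku(Y)$ and take the sum of its three translates under $G$. The original family is an equivariant summand of the generic fibre. Its saturation is unique, hence equivariant. The closed fibre of the saturation is a subobject of the same phase in a semistable object, so it is semistable.

\begin{proposition}\label{prop_AJ}
The map $\AJ$ is nonconstant on every deformation class $\cZ$ of nonzero semistable objects of $\cD$.
\end{proposition}

\begin{proof}
Let $(v,\tau)$ and $\phi$ be the class and phase of the objects of $\cZ$; here $v$ need not be primitive. We argue by induction on $N(v)$.

\emph{Step 1: reductions.} If $\cZ$ contains a strictly semistable object, it contains a direct sum of two nonzero semistable objects, and we deform one summand. So assume that all objects of $\cZ$ are stable. If $\tau$ is a vertex of $T(v)$, Propositions \ref{prop_restrict} and \ref{prop_triangle} and Theorem~\ref{th_LLPZ} show that $v$ is primitive and that $\AJ$ is nonconstant. If $t_{k-1}=0$ and $0<t_k<1$, then for $E\in\cZ$ the object $\Phi_kQ_kE$ is semistable of phase $\phi$ and Mukai vector $t_kv$. Its nonzero map to $E$ contradicts stability. So assume that all $t_k$ are positive.

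By \eqref{eq_q}, the points $q_k$ are interior to the equilateral triangle $(0,v,\bar\zeta v)$ and are permuted by its rotations. So one of them, $q=q_k$, sees the segment $[0,v]$ under an angle at least $2\pi/3$, and we can take this angle strictly larger unless $\tau=0$. Let $\Delta$ be the triangle $(0,q,v)$ with the side $[0,v]$ removed. For $f\in\Delta$, the angle from $f$ to $v-f$ lies in $(0,\pi/3]$. It equals $\pi/3$ only if $f=q$ and $\tau=0$. Semistable objects with Mukai vector $f$ or $v-f$ will be given the phase closest to $\phi$.

Let $\Sigma$ be the set of $f\in\Delta\cap\cE$ such that some $E\in\cZ$ has a nonzero map from a semistable object with Mukai vector $f$, or to one with Mukai vector $v-f$. This set is nonempty. Indeed, the first HN factor of $\Phi_kQ_kE$ lies in $\cA_k$, so it maps nontrivially to $E$ by adjunction. Its Mukai vector lies in the triangle $(0,t_kv,q)$ by \eqref{eq_window}, and not on $[0,t_kv]$ because $E$ is stable. Fix $f\in\Sigma$ at minimal distance from the line $\IR v$.

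\emph{Step 2: if $E\in\cZ$, $F$ is semistable with Mukai vector $f$, and $g\colon F\to E$ is nonzero, then $F$ and the cone $F'$ of $g$ are stable.}

Some stable factor of $F$ maps nontrivially to $E$, so $F$ is stable by minimality. The phases of $F'$ lie in $[\phi,\phi(F)+1]$. If $F'$ is not stable, let $F''$ be a stable quotient of its last HN factor. Then $v(F'')=\alpha v-\beta f$ with $0\leq\beta\leq\alpha\leq1$, $\alpha>0$ and $\beta<1$. Since $\phi(F'')<\phi(F)+1$, the composite $E\to F'\to F''$ is nonzero. If $\beta>0$, then $(1-\alpha)v+\beta f\in\Sigma$ contradicts minimality. If $\beta=0$, then $E\to F''$ is an isomorphism whose composite with $g$ vanishes, which is absurd.

Reversing arrows, a nonzero map from $E\in\cZ$ to a semistable object with Mukai vector $v-f$ has stable target and stable fibre. In either case we obtain a nonsplit triangle $F\to E\to F'$ with $E\in\cZ$, and with $F,F'$ stable of Mukai vectors $f$ and $v-f$.

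\emph{Step 3: deforming the triangle.} Consider families $F_b,F'_b$ of semistable deformations of $F,F'$ over a variety $B$. By Lemma~\ref{lem_ext}, $\Ext^1_G(F'_b,F_b)$ is locally on $B$ the kernel of a map of vector bundles. So the lines in these spaces form a proper $B$-scheme $P$. Let $P_0\subset P$ be the locus where the extension belongs to $\cZ$. It is open, and we claim that it is closed.

Take a germ of a smooth curve in $P$ whose general point is in $P_0$. After base change, the extensions $E_t$ have a limit $E_0\in\cZ$. Multiplied by a power of $t$, the map $F_t\to E_t$ extends to a map which is nonzero at $t=0$. By Step 2, its cone is stable at $t=0$. For $t\neq0$ this cone is isomorphic to $F'_t$. After rescaling, this isomorphism extends to a map which is nonzero at $t=0$, hence is an isomorphism there too. So the family $E_t$ is an extension of $F'_t$ by $F_t$, nonsplit at $t=0$. It defines a germ in $P$ which agrees with the given one for $t\neq0$, and therefore at $t=0$. This proves the claim. In particular $P_0$ is a union of fibres of $P\to B$.

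\emph{Step 4: conclusion.} Suppose that the angle from $f$ to $v-f$ is less than $\pi/3$. As $\Ext^1_G(F',F)\neq0$, Lemma~\ref{lem_ext} gives $\chi_G(F',F)<0$. So $P\to B$ is surjective, and $P_0=P$ when $B$ is connected. Hence for every $F_1$ in the deformation class of $F$, some extension of $F'$ by $F_1$ lies in $\cZ$. We conclude by induction and the additivity of $\AJ$.

Otherwise $f=q$, so $\Sigma=\{q\}$. By Step 1, $\Phi_kQ_kE$ is then semistable, and we can use the triangle \eqref{eq_sod}. Thus $F\in\cA_k$ and $F'\in\cA_{k+1}$. By induction and the irreducibility in Theorem~\ref{th_LLPZ}, $F$ and $F'$ deform over irreducible curves $B_1$ and $B_2$ on which $\AJ$ is nonconstant. Since $Q_{k+2}F=Q_kF'=0$ and the components of $\AJ$ have constant sum, the map $\AJ(F)+\AJ(F')$ has finite fibres on $B=B_1\times B_2$.

By \eqref{eq_chi} and \eqref{eq_chiC}, $\chi_G(F',F)=\chi_C(f,v-f)=0$. So the image of $P$ in $B$ is locally the zero locus of a determinant. The image of $P_0$ is nonempty, open and closed in it, hence has positive dimension. Therefore $\AJ$ is nonconstant on $\cZ$.
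\end{proof}

\subsection{Proof of Theorem \ref{th2}}

By Theorem~\ref{th1}, $X=M_Y(v)$ with $N(v)=n-1$, and all semistable objects of $\Ku(Y)$ of class $v$ are stable. As $G$ is cyclic, an invariant stable object has exactly three linearizations. Locally in families, they are obtained by extracting a cube root of a unit. So the moduli spaces $M(v,\tau)$ of semistable objects of $\cD$ form an \'etale triple cover
\[
\coprod_\tau M(v,\tau)\longrightarrow X^\sigma ,
\]
whose deck transformation $\kappa$ multiplies $\tau$ by $\xi$. In particular they are smooth and projective. By Propositions \ref{prop_triangle} and \ref{prop_exist}, $M(v,\tau)$ is nonempty if and only if $\tau\in I(v)$. Its tangent space at $E$ is $\Ext^1_G(E,E)$. By \eqref{eq_Ext2} and \eqref{eq_chi}, its dimension is
\begin{equation}\label{eq_dim}
d=1-\chi_G(E,E)=n-(n-1)(t_0t_1+t_1t_2+t_2t_0).
\end{equation}

\begin{proposition}\label{prop_conn}
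For every $\tau\in I(v)$, the image of $M=M(v,\tau)$ in $X$ is connected.
\end{proposition}

\begin{proof}
In a deformation of $(X,\sigma)$, the fixed loci form a smooth proper family. So the number of components of $X^\sigma$ is constant on $\cN_{n,r}$. Since all $M(v,\tau)$ are nonempty, we may assume that $C$ is very general.

By \eqref{eq_q}, $q_0-\xi^2q_2=v$ is primitive. As $\chi_C$ is unimodular, the integers $\chi_G(\Phi_kF,E)=\chi_C(F,q_k)$ have greatest common divisor $1$. By the usual determinant argument, $M$ has a universal family $\cU$.

Let $V$ be the perfect complex on $M\times M$ with fibre $\RHom_G(F,E)$ at $(F,E)$. It is represented by vector bundles in degrees $0,1,2$, and $-V$ has rank $d-1$. We have $\Hom_G(F,E)\neq0$ exactly on the diagonal. By \eqref{eq_Ext2}, $\Ext^2_G(F,E)\neq0$ exactly on the graph $W=\{F\cong E\kappa\}$, which is disjoint from the diagonal. Away from $W$, the complex $V$ is a map of vector bundles which fails to be injective exactly along the diagonal, of the expected codimension $d$. We apply the Porteous formula \cite[Theorem~14.4]{Ful} and the excision sequence. For components $Z,Z'$ of $M$, the class $c=c_d(-V)$ satisfies
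\begin{equation}\label{eq_Porteous}
\begin{aligned}
c|_{Z\times Z}&=m[\Delta_Z]+m'[W\cap(Z\times Z)]&&\text{with }m>0,\\
c|_{Z'\times Z}&=0&&\text{if }Z'\neq Z,\ Z\kappa ,
\end{aligned}
\end{equation}
where $\Delta_Z$ is the diagonal and $m,m'\in\IZ$. On the other hand, \eqref{eq_sod} gives the following equality in K-theory, also in families:
\begin{equation}\label{eq_RR}
\RHom_G(F,E)=\RHom(Q_0F,Q_0E)+\RHom(\sR_C^{-1}Q_2F[1],Q_1E).
\end{equation}
By Grothendieck--Riemann--Roch, the degree of $c$ on $\{F\}\times Z$ is therefore independent of $F\in M$.

If some component satisfies $Z\kappa\neq Z$, this degree is $m\neq0$. Then $M\subset Z\cup Z\kappa$ by \eqref{eq_Porteous}, and we are done. This covers the case $\tau\neq0$.

Assume now that $\tau=0$ and that $\kappa$ preserves every component. Let $K\subset H^3(C,\IQ)^3$ be the subspace of triples with sum zero, on which $\kappa$ acts by cyclic permutation. For each component $Z$, the map $\AJ$ induces a $\kappa$-equivariant morphism of Hodge structures $a_Z\colon H_1(Z,\IQ)\to K$, up to a Tate twist. It is given by the K\"unneth components of the classes $2\ch_2(Q_k\cU)$ in $H^1(Z)\otimes H^3(C)$. It is nonzero by Proposition~\ref{prop_AJ}.

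The monodromy group of cubic threefolds has finite index in ${\rm Sp}_{10}(\IZ)$ \cite{Bea}, so the Hodge endomorphisms of $H^3(C,\IQ)$ are scalars. Hence $K$ has no proper nonzero $\kappa$-invariant Hodge substructure, and every $a_Z$ is surjective.

Fix $Z$. Modulo $H^{\geq2}(Z')$, the Chern characters of the $Q_k\cU$ on $Z'\times C$ are determined by $(v,\tau)$ and $a_{Z'}$, because $H^3(C)$ is the only odd cohomology of $C$. Regard the component of $c$ in $H^1(Z')\otimes H^{2d-1}(Z)$ as a map $H_1(Z',\IQ)\to H_1(Z,\IQ)$. By \eqref{eq_RR} and Grothendieck--Riemann--Roch, it equals $\gamma\circ a_{Z'}$ for a linear map $\gamma\colon K\to H_1(Z,\IQ)$ independent of $Z'$.

If there were a component $Z'\neq Z$, then \eqref{eq_Porteous} would give $\gamma\circ a_{Z'}=0$, so $\gamma=0$. The first line of \eqref{eq_Porteous} would then show that $m+m'\kappa^{-1}$ vanishes on $H_1(Z,\IQ)$, and so on its quotient $K$. This is impossible, since $m\neq0$ and the eigenvalues of $\kappa$ on $K$ are $\xi$ and $\bar\xi$.
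\end{proof}

The components of $X^\sigma$ thus correspond to the orbits of $\langle\xi\rangle$ on $I(v)$. Put $m_k=(n-1)t_k$. Since $\tau-v=(\xi-1)(t_1-\xi^2t_2)v$, the condition $\tau\in v+\theta\cE$ is equivalent to $m_1-\xi^2m_2\in\bar v\cE$. This means that $m_1,m_2$ are integers with $m_2\equiv rm_1\pmod{n-1}$, and then $m_1\equiv rm_0$ as well. Multiplication by $\xi$ permutes the $m_k$ cyclically. This gives the bijection of the theorem, and \eqref{eq_dim} gives the dimensions.

The triangle $T(v)$ has primitive sides and normalized area $n-1$ with respect to $\theta\cE$. By Pick's formula it has $(n-2)/2$ interior lattice points. The only point fixed by $\xi$ is $0$, which lies in $I(v)$ exactly when $3\mid n-1$. So there are $(n+4)/6$ orbits if $n\equiv2\pmod6$, and $(n+8)/6$ orbits if $n\equiv4\pmod 6$.

All components are isotropic, and $d=n$ only at the vertices. By Propositions \ref{prop_restrict} and \ref{prop_triangle}, the functors $\Phi_0$ and $Q_0$ give inverse isomorphisms between $M_C(v)$ and $M(v,v)$. The latter maps isomorphically onto the Lagrangian component. This completes the proof of Theorem~\ref{th2}.\qed

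\begin{proof}[Proof of Corollary \ref{cor3}]
Let $L\cong M_C(v)$ be the Lagrangian component. Its Albanese variety is $J(C)$ by Theorem~\ref{th_LLPZ}. Deform $C$ and $X$ over a small ball in $\IB_v$. There are only countably many group isomorphisms between $H_1(L,\IZ)/{\rm torsion}$ and $H_3(C,\IZ)$. By Baire's theorem, one of them respects the Hodge structures over the whole ball. The polarization $\int_Lh^{n-1}\alpha\beta$ of $H^1(L,\IQ)$ is locally constant. At a very general point it is proportional to the principal polarization, so this holds everywhere. The last assertion follows from the Torelli theorem for cubic threefolds \cite{CG}.
\end{proof}

\begin{remark}
Here are the first cases of Theorem~\ref{th2}.
\[
\begin{array}{c|c|l}
n&r&\text{dimensions of the components of }X^\sigma\\ \hline
2&0&2\\
4&1&4,\ 3\\
8&2&8,\ 6\\
14&3&14,\ 11,\ 10\\
20&7&20,\ 16,\ 15,\ 14\\
22&4&22,\ 18,\ 16,\ 16,\ 15
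\end{array}
\]
For $n=4$, $X$ is the Lehn--Lehn--Sorger--van Straten eightfold of $Y$ \cite{LPZ}. So the examples of \cite{CC}, taken over all smooth cyclic cubic fourfolds without a plane, exhaust $\cN_4$.

The first $n$ for which $\cN_n$ is disconnected is $92$, with $r=9$ and $r=16$. Both components are isomorphic to $\Csm$, but the fixed locus distinguishes them. Its second largest component has dimension $83$ in the first case and $82$ in the second, given by the triples $(1,9,81)$ and $(6,5,80)$.
\end{remark}

\end{document}
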